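\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pinf}{\mathcal P_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\HL}{\mu^{\mathrm{HL}}}

\title{A concavity approach to the robust superhedging duality,\\ with an application to lookback options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality theorem of Galichon, Henry-Labord\`ere and Touzi for superhedging under volatility uncertainty, including the existence of an optimal strategy. We allow the price to differ from a martingale by less than $\eps$. A single coin toss shows that the resulting value function is concave in the starting point of the martingale and nonincreasing in time. Its smoothed gradient is therefore a nearly optimal hedge, and the pointwise limit of these gradients is optimal. The proof uses only It\^o calculus. It needs no regular conditional distributions, measurable selection, Doob--Meyer decomposition, martingale representation or aggregation. We also deduce the bound for lookback options.
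\end{abstract}

\section{Introduction}

The seller of a derivative security who does not know the volatility of the underlying assets needs one portfolio which covers the payoff in many mutually singular models. Following the work of Denis and Martini \cite{DM} on bounded volatilities, Galichon, Henry-Labord\`ere and Touzi \cite{GHT} showed that, for a uniformly continuous payoff, the least cost of such a portfolio is the supremum of the model prices, and that this cost is attained. Their dual formulation of the no-arbitrage bound with a given marginal follows at once.

The proof in \cite{GHT} is adapted from Soner, Touzi and Zhang \cite{STZ}. One first establishes a dynamic programming principle, by conditioning and pasting models, so that the value process is a supermartingale in each of them. One then obtains a hedge in each model from the Doob--Meyer decomposition, together with the martingale representation property and the zero--one law of the model. Finally, these hedges are aggregated through a pathwise construction of quadratic covariation. Neufeld and Nutz \cite{NN} and Possama\"i, Royer and Touzi \cite{PRT} extended this scheme to measurable payoffs by means of analytic sets. Related pathwise dualities, with other classes of strategies and payoffs, are due to Dolinsky and Soner \cite{DS}, Hou and Ob\l\'oj \cite{HO} and Bartl, Kupper, Pr\"omel and Tangpi \cite{BKPT}.

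In this paper, the hedge is written down before any model is chosen. The closest earlier work is that of Bouchard and Tan \cite{BT} on assets with jumps. They show that a value function which is concave in the current price and nonincreasing in time is superhedged by a supergradient. On continuous paths, however, the current price cannot be moved without leaving a trace in the payoff. We get around this by using two processes: the price, which enters the payoff, and a martingale which stays within distance $\eps$ of it. Such pairs are the consistent price systems of the theory of transaction costs; see Jouini and Kallal \cite{JK} and Dolinsky and Soner \cite{DS2}. The price can now follow any prescribed path for a short time, while the martingale moves to one of two points on the toss of a coin. This gives an inequality between three numbers, (\ref{coin}) below, which replaces the dynamic programming principle.

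Two known devices complete the proof, and both are carried out in full. Smoothing and Riemann sums, as in \cite{BT}, turn concavity into a nearly optimal hedge. The usual estimate on the square of a difference of semimartingales, as in Barlow and Protter \cite{BP} and Soner, Touzi and Zhang \cite{STZ2}, shows that these hedges converge. Since none of them depends on the model, neither does their limit.

Section~\ref{sect-bounds} states the duality. Section~\ref{sect-lookback} deduces the lookback theorem of \cite{GHT}, which goes back to Hobson \cite{Hobson}. The arguments of that section are classical, and take the place of the free boundary analysis of \cite{GHT}. The new proof of the duality is in Section~\ref{sect-proof}, which is independent of Section~\ref{sect-lookback}.

\section{Model-free bounds}\label{sect-bounds}

\subsection{The probabilistic framework}\label{sect-setup}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with a given initial value $X_0$, endowed with the uniform norm $\|\cdot\|$. We write $X$ for the canonical process, $\mathbb F=\{\mathcal F_t\}$ for its filtration, $\mathbb F^+$ for the right limit of $\mathbb F$, and $\omega^t:=\omega_{\cdot\wedge t}$ for the stopped path. On a separate copy of the Wiener space, $W$ is the $d$-dimensional Brownian motion, with filtration $\{\mathcal W_t\}$, probability $\mathbf P$ and expectation $\mathbf E$.

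As in \cite{GHT}, consider the laws of the processes $X_0+\int_0^\cdot\alpha_r^{1/2}dW_r$, where $\alpha$ is progressively measurable, symmetric positive definite, and $\int_0^T|\alpha_r|dr<\infty$ a.s. The set $\Pinf$ consists of those laws under which $X$ is a uniformly integrable martingale. Under each $\PP\in\Pinf$,
\begin{equation}\label{nondeg}
d\langle X\rangle_t=a_t\,dt,\qquad\text{with $a_t$ invertible.}
\end{equation}
Stochastic calculus under $\PP$ takes place in the usual augmentation $\{\mathcal F^\PP_t\}$ of $\mathbb F$.

It is convenient to allow degenerate volatilities as well. Let $\mathcal S_t$ be the set of continuous $\R^d$-valued processes which vanish on $[0,t]$ and are adapted to the filtration of the increments of $W$ after $t$. Let $\mathcal M_t\subset\mathcal S_t$ be the set of square integrable martingales $\int_t^{\cdot\vee t}\sigma_r\,dW_r$, where $\sigma$ is progressively measurable for that filtration and symmetric positive \emph{semi}definite.

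\begin{Remark}\label{rem-coin}
Let $s<t$, $e\in\R^d\setminus\{0\}$, $\kappa\in\R$ and $A:=\{e\cdot(W_t-W_s)>\kappa\}$. Then the martingale $r\mapsto(\mathbf P[A\,|\,\mathcal W_r]-\mathbf P[A])\,e$ belongs to $\mathcal M_s$. Indeed, for $s\le r<t$ the conditional probability is a smooth function of $r$ and $e\cdot(W_r-W_s)$, increasing in the latter. By It\^o's formula, the volatility is a nonnegative multiple of $ee^{\mathrm T}$.
\end{Remark}

\subsection{The superhedging problem}

Let $\xi:\Omega\to\R$ be uniformly continuous.\footnote{In \cite{GHT} the domain of the payoff is written with $\R^d_+$ in place of $\R^d$. The models there are $\R^d$-valued and include the Wiener measure, and the proof uses uniform continuity on all paths. We state the assumption accordingly.} Since $\Omega$ is convex, the modulus of continuity $\rho$ of $\xi$ is finite and subadditive. Hence, for some constant $C$,
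\begin{equation}\label{growth}
|\xi(\omega)|\le C(1+\|\omega\|).
\end{equation}
Set $\Pinf(\xi):=\{\PP\in\Pinf:\E^\PP[\xi^-]<\infty\}$. A progressively measurable process $H$ is admissible, written $H\in\mathcal H(\xi)$, if $\int_0^T|a_t^{1/2}H_t|^2dt<\infty$ a.s.\ under every $\PP\in\Pinf$, and $\int_0^\cdot H\cdot dX$ is a supermartingale under every $\PP\in\Pinf(\xi)$. The superhedging cost and the largest model price are
\begin{align*}
U^0(\xi)&:=\inf\Big\{y:\ \exists H\in\mathcal H(\xi),\ y+\int_0^TH_t\cdot dX_t\ge\xi,\ \PP\text{-a.s. for all }\PP\in\Pinf(\xi)\Big\},\\
v(\xi)&:=\sup_{\PP\in\Pinf}\E^\PP[\xi].
\end{align*}
We always assume that $\sup_{\PP\in\Pinf}\E^\PP[\xi^+]<\infty$. For $M\in\mathcal M_0$ with volatility $\sigma$ and for $\eta>0$, the law of $X_0+M+\eta W$ belongs to $\Pinf$, with $\alpha=(\sigma+\eta I)^2$. Letting $\eta\to0$, we obtain from (\ref{growth}) and dominated convergence that
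\begin{equation}\label{degenerate}
\mathbf E[\xi(X_0+M)]\le v(\xi)\qquad\text{for all }M\in\mathcal M_0.
\end{equation}
In particular, $v(\xi)$ is finite.

\subsection{The dual formulation}

The following is Theorem 2.1 of \cite{GHT}. We prove it in Section~\ref{sect-proof}.

\begin{Theorem}\label{thm-duality}
Let $\xi$ be uniformly continuous with $\sup_{\PP\in\Pinf}\E^\PP[\xi^+]<\infty$. Then $U^0(\xi)=v(\xi)$. Moreover, there are $H\in\mathcal H(\xi)$ and nondecreasing predictable processes $K^\PP$ with $K^\PP_0=0$ such that
\begin{equation}\label{representation}
\xi=U^0(\xi)+\int_0^TH_t\cdot dX_t-K_T^\PP,\qquad\PP\text{-a.s. for all }\PP\in\Pinf(\xi).
\end{equation}
\end{Theorem}

\subsection{The bound with a given marginal}

Let $d=1$, and let $\mu$ be a probability measure on $\R$ with mean $X_0$. Denote by $\Lambda^\mu_{\mathrm{UC}}$ the set of uniformly continuous $\lambda\in\mathbb L^1(\mu)$ with $\sup_{\PP\in\Pinf}\E^\PP[\lambda(X_T)^-]<\infty$. If any such payoff $\lambda(X_T)$ can be bought at the price $\mu(\lambda):=\int\lambda\,d\mu$, the superhedging cost becomes
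\[
U^\mu(\xi):=\inf_{\lambda\in\Lambda^\mu_{\mathrm{UC}}}\big\{\mu(\lambda)+U^0\big(\xi-\lambda(X_T)\big)\big\}.
\]
We recover Proposition 2.1 of \cite{GHT}.

\begin{Proposition}\label{prop-marginal}
For $\xi$ as in Theorem~\ref{thm-duality},
\[
U^\mu(\xi)=\inf_{\lambda\in\Lambda^\mu_{\mathrm{UC}}}\ \sup_{\PP\in\Pinf}\big\{\mu(\lambda)+\E^\PP[\xi-\lambda(X_T)]\big\}.
\]
\end{Proposition}

\begin{proof}
The payoff $\xi-\lambda(X_T)$ is uniformly continuous, and its positive part is at most $\xi^++\lambda(X_T)^-$. Hence Theorem~\ref{thm-duality} applies to it.
\end{proof}

\section{Application to lookback options}\label{sect-lookback}

We keep $d=1$ and take $\xi=g(X_T^*)$, where $X_t^*:=\max_{s\le t}X_s$ and $g:\R\to\R_+$ is $C^1$ and nondecreasing.

\subsection{The optimal bound}

Let $q$ be the right-continuous quantile function of $\mu$, let $r^\mu$ be the right endpoint of its support, and set
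\[
c(k):=\int(x-k)^+\mu(dx),\qquad \bar q(p):=\frac1{1-p}\int_p^1q(p')\,dp',\quad 0\le p<1.
\]
The Hardy--Littlewood transform $\HL$ is the image of the Lebesgue measure under $\bar q$. For $X_0<m<r^\mu$, there is a unique $p$ with $\bar q(p)=m$, and we put $\beta(m):=q(p)<m$. Then $c(k)\ge\int_p^1(q-k)=(1-p)(m-k)$, with equality at $k=\beta(m)$. Putting $\beta(m):=r^\mu$ for $m\ge r^\mu$, we obtain the description of $\HL$ used in \cite{GHT}:
\begin{equation}\label{HL}
\HL([m,\infty))=\min_{k<m}\frac{c(k)}{m-k}=\frac{c(\beta(m))}{m-\beta(m)},\qquad m>X_0,\ m\ne r^\mu.
\end{equation}

Let $b$ be the barycenter function: $b(x)$ is the mean of $\mu$ conditioned on $[x,\infty)$ if $x<r^\mu$, and $b(x)=x$ otherwise. For a Brownian motion $B$ started at $X_0$, define $J(\lambda,\tau):=\E[g(B^*_\tau)-\lambda(B_\tau)]$ and
\[
\tau^*:=\inf\{t>0:B_t^*\ge b(B_t)\},\qquad
\lambda^*(x):=\int_{X_0}^\infty\frac{(x-\beta(m))^+}{m-\beta(m)}\,g'(m)\,dm.
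\]
This is the multiplier of \cite{GHT}, written in the variable $m$. This form also specifies its meaning at the jumps of $b$. The next statement is Theorem 3.1 of \cite{GHT}.

\begin{Theorem}\label{thm-lookback}
If $\sup_{\PP\in\Pinf}\E^\PP[\xi^+]<\infty$, then $U^\mu(\xi)=\mu(\lambda^*)+J(\lambda^*,\tau^*)=\HL(g)<\infty$.
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm-lookback}}

Large constant volatilities show that the assumption forces $g$ to be bounded. Thus $g$ and $\xi$ are uniformly continuous, and Proposition~\ref{prop-marginal} applies. By (\ref{HL}) and Tonelli's theorem,
\begin{equation}\label{price}
g(X_0)+\mu(\lambda^*)=\HL(g)<\infty.
\end{equation}

(1) The upper bound follows Blackwell and Dubins \cite{BD} and Hobson \cite{Hobson}. For $\PP\in\Pinf$, $m>X_0$ and $k<m$, optional stopping at the hitting time of $m$ gives
\[
(m-k)\,\PP[X_T^*\ge m]=\E^\PP\big[(X_T-k)\mathbf 1_{\{X_T^*\ge m\}}\big]\le\E^\PP[(X_T-k)^+].
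\]
Define $\lambda_n$ as $\lambda^*$, with the integral restricted to $I_n:=\{m>X_0:m-\beta(m)\ge1/n\}$. Then $0\le\lambda_n\le\lambda^*$ and $\lambda_n$ is Lipschitz, so $\lambda_n\in\Lambda^\mu_{\mathrm{UC}}$. Taking $k=\beta(m)$ and integrating, we get
\[
\E^\PP[\xi-\lambda_n(X_T)]\le g(X_0)+\int_{(X_0,\infty)\setminus I_n}g'(m)\,dm.
\]
The last integral tends to zero. Hence $U^\mu(\xi)\le\HL(g)$ by (\ref{price}).

(2) The lower bound uses a finite version of the martingale of Dubins and Gilat \cite{DG}. For $0\le k<n$, let $x_k$ be the average of $q$ over $(k/n,(k+1)/n)$, and let $y_k:=\bar q(k/n)$. Then $y_0=X_0$, $y_{n-1}=x_{n-1}$, and
\[
x_k\le y_{k+1},\qquad y_k=\tfrac1{n-k}\,x_k+\big(1-\tfrac1{n-k}\big)y_{k+1}\qquad\text{for }k\le n-2.
\]
Divide $[0,T]$ into $n-1$ intervals. By Remark~\ref{rem-coin}, there is $M\in\mathcal M_0$ such that $X_0+M$ moves, on successive intervals, from $y_k$ either to $y_{k+1}$ or to $x_k$, where it then stays. For each $k$, with probability $1/n$, it visits $y_k$ and ends at $x_k$. For $\lambda\in\Lambda^\mu_{\mathrm{UC}}$, (\ref{degenerate}) gives
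\[
v\big(\xi-\lambda(X_T)\big)\ge\frac1n\sum_{k<n}\big(g(y_k)-\lambda(x_k)\big)\longrightarrow\HL(g)-\mu(\lambda).
\]
The convergence holds because $g\circ\bar q$ is bounded and monotone, the step functions with values $x_k$ tend to $q$ in $\mathbb L^1$, and $\lambda$ is uniformly continuous. Hence $U^\mu(\xi)\ge\HL(g)$.

(3) Only the middle term of the statement involves an embedding. By Az\'ema and Yor \cite{AY}, $B_{\tau^*}$ has law $\mu$ and $B^*_{\tau^*}$ has law $\HL$. Since $\mu(\lambda^*)<\infty$, this says that $\mu(\lambda^*)+J(\lambda^*,\tau^*)=\HL(g)$. \qed

\section{Proof of the duality theorem}\label{sect-proof}

Write $v:=v(\xi)$. If an admissible strategy superhedges $\xi$ from the capital $y$, the supermartingale property gives $y\ge\E^\PP[\xi]$ for $\PP\in\Pinf(\xi)$. In the other models $\E^\PP[\xi]=-\infty$. Thus $U^0(\xi)\ge v$, and it remains to superhedge from the capital $v$.

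\subsection{The value function in a tube}

For $t\in[0,T]$ and $\omega\in\Omega$, let
\[
V_t(\omega):=\sup_{M\in\mathcal M_t}\mathbf E[\xi(\omega^t+M)].
\]
Then $V_t(\omega)\ge\xi(\omega^t)$, and $V_0\le v$ by (\ref{degenerate}). We use $V$ only to compare different values of $\eps$, and we need no regularity of it.

Fix $\eps>0$ and put $\delta:=\rho(2\eps)$. On the tube $\mathcal O(\omega):=\{(t,x)\in[0,T]\times\R^d:|x-\omega_t|<\eps\}$, define
\begin{equation}\label{def-u}
u(t,x,\omega):=\sup\Big\{\mathbf E[\xi(\omega^t+S)]:\ S\in\mathcal S_t,\ M\in\mathcal M_t,\ \operatorname{ess\,sup}\|(\omega_t+S)-(x+M)\|<\eps\Big\}.
\end{equation}
Here the price continues from $\omega_t$, and remains close to a martingale started at $x$. A pair $(S,M)$ which satisfies the constraint is called feasible at $(t,x)$. It satisfies $\|S-M\|\le2\eps$, so the expectation is finite by (\ref{growth}).

For fixed $t$ and a fixed pair, the constraint is open in $(x,\omega)$ and the expectation is continuous in $\omega$. Therefore $u(t,\cdot,\cdot)$ is lower semicontinuous. As it depends on $\omega$ only through $\omega^t$, it is $\mathcal B(\R^d)\otimes\mathcal F_t$-measurable. From now on we omit the argument $\omega$.

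\begin{Lemma}\label{lem-coin}
For every $\omega\in\Omega$, the function $u$ is bounded on $\mathcal O$, and
\begin{equation}\label{sandwich}
V_t\le u(t,x)\le V_t+\delta.
\end{equation}
If $s<t$ and both segments $[s,t]\times\{x\pm e\}$ lie in $\mathcal O$, then
\begin{equation}\label{coin}
u(s,x)\ge\tfrac12u(t,x+e)+\tfrac12u(t,x-e).
\end{equation}
\end{Lemma}

\begin{proof}
The pair $(M,M)$ is always feasible, and every feasible pair has $\|S-M\|\le2\eps$. This gives (\ref{sandwich}).

Let $(S^\pm,M^\pm)$ be feasible at $(t,x\pm e)$. If $e\ne0$, let $\theta$ be the sign of $e\cdot(W_t-W_s)$. This is a fair coin, independent of both pairs. If $e=0$, let $\theta:=+1$. Put $\Theta_r:=\mathbf E[\theta\,|\,\mathcal W_r]\in[-1,1]$ and
\[
S:=\omega^t-\omega^s+S^\theta,\qquad M:=\Theta e+M^\theta.
\]
Then $S\in\mathcal S_s$, and $M\in\mathcal M_s$ by Remark~\ref{rem-coin}. Moreover,
\[
(\omega_s+S_r)-(x+M_r)=
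\begin{cases}
\omega_{r\vee s}-(x+\Theta_re),&r\le t,\\
(\omega_t+S_r^\theta)-(x+\theta e+M_r^\theta),&r\ge t.
\end{cases}
\]
By convexity, the norm of the first line is at most $\max_\pm\max_{s\le r\le t}|\omega_r-(x\pm e)|<\eps$. The second line is controlled by the feasibility of $(S^\pm,M^\pm)$. So $(S,M)$ is feasible at $(s,x)$, and
\[
u(s,x)\ge\mathbf E[\xi(\omega^s+S)]=\mathbf E[\xi(\omega^t+S^\theta)].
\]
Averaging over $\theta$ and taking the supremum over the two pairs gives (\ref{coin}).

Finally, take $e=0$ and $x=\omega_t$. By (\ref{sandwich}) and (\ref{coin}), $V_t\le V_s+\delta$ whenever $\omega$ oscillates by less than $\eps$ on $[s,t]$. Finitely many such intervals cover $[0,T]$, and $V_0\le v$. Hence $V$ and $u$ are bounded above. They are bounded below by $\min_t\xi(\omega^t)$.
\end{proof}

\subsection{Nearly optimal hedges}

Set $\bar V_t:=\limsup_{r\downarrow t}V_r$ for $t<T$, and $\bar V_T:=V_T=\xi$. This function does not depend on $\eps$, and $\bar V_t\ge\xi(X^t)$.

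\begin{Lemma}\label{lem-hedge}
There are a c\`adl\`ag $\mathbb F^+$-adapted process $Z$ and an $\mathbb F$-predictable process $H$ with bounded paths such that
\begin{equation}\label{Zbounds}
\bar V\le Z\le\bar V+\delta,\qquad Z_0\le v+\delta,
\end{equation}
and $K:=Z_0+\int_0^\cdot H\cdot dX-Z$ is nondecreasing, $\PP$-a.s.\ for all $\PP\in\Pinf$.
\end{Lemma}

\begin{proof}
(1) Fix $\omega$. By (\ref{coin}) with $e=0$, $u$ is nonincreasing along every segment $[s,t]\times\{x\}$ in $\mathcal O$. So is its right limit $u^+(t,x):=\lim_{r\downarrow t}u(r,x)$, where we set $u^+(T,x):=u(T,x)$. Applying (\ref{coin}) on $[t+\eta,t+2\eta]$ and letting $\eta\downarrow0$, we see that $u^+(t,\cdot)$ is midpoint concave for $t<T$. Being bounded, it is concave.

Let $\phi$ be a smooth probability density with compact support in $\{|y|<\eps/2\}$. For $|x-\omega_t|<\eps/2$, define
\[
G(t,x):=\int u^+(t,y)\phi(x-y)\,dy,\qquad Z_t:=G(t,\omega_t),\qquad h_t:=\nabla_xG(t,\omega_t).
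\]
The function $G(t,\cdot)$ is smooth and concave. The bounds (\ref{Zbounds}) follow from (\ref{sandwich}) and $u^+(0,\cdot)\le u(0,\cdot)$.

Both $Z_t$ and $h_t$ are integrals of the bounded function $u^+$, which is monotone and right-continuous in time, against kernels which are continuous in time. By dominated convergence, they are c\`adl\`ag. They are $\mathbb F^+$-adapted by the measurability of $u$. Hence $H_t:=h_{t-}$, with $H_0:=0$, is $\mathbb F$-predictable and has bounded paths.

(2) If $\omega$ oscillates by less than $\eps/2$ on $[s,t]$, then monotonicity and concavity give
\begin{equation}\label{tangent}
Z_t=G(t,\omega_t)\le G(s,\omega_t)\le Z_s+h_s\cdot(\omega_t-\omega_s).
\end{equation}
Now let $s<t$ be arbitrary, and let $(t_i)$ be a uniform partition of $[s,t]$. On each path, once the mesh is small enough, (\ref{tangent}) yields
\[
Z_t-Z_s\le\sum_ih_{t_i}\cdot(X_{t_{i+1}}-X_{t_i}).
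\]
Since $h$ is c\`adl\`ag and adapted, these Riemann sums converge in probability to $\int_s^tH\cdot dX$ under each $\PP\in\Pinf$; see \cite[Theorem II.21]{Protter}. Thus $K_s\le K_t$, $\PP$-a.s., and we conclude by right-continuity.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-duality}}

Choose $\eps_n>0$ with $\rho(2\eps_n)\le4^{-n}$, and let $Z^n,H^n,K^n$ be given by Lemma~\ref{lem-hedge}. Our strategy is the predictable process
\[
H_t(\omega):=\lim_{n\to\infty}H^n_t(\omega)\quad\text{where the limit exists in $\R^d$},\qquad H_t(\omega):=0\quad\text{elsewhere}.
\]
Fix $\PP\in\Pinf$. For an integer $R>|X_0|$, let $\tau=\tau_R:=T\wedge\inf\{t:|X_t|\ge R\}$. On each path, $\tau_R=T$ for large $R$.

\medskip
(1) \emph{Convergence.} On $[0,\tau]$ we have $Z^n_t\ge\xi(X^t)\ge-C(1+R)$. With $L:=v+1+C(1+R)$, it follows that $0\le K^n\le L+\int_0^\cdot H^n\cdot dX$ on $[0,\tau]$. A nonnegative local martingale is a supermartingale, so $\E^\PP[K^n_\tau]\le L$.

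Let $D:=Z^{n+1}-Z^n$ and $N:=\int_0^\cdot(H^{n+1}-H^n)\cdot dX$. Then $dD=dN-dK^{n+1}+dK^n$, and $|D|\le4^{-n}$ by (\ref{Zbounds}). It\^o's formula for $D^2$ gives
\[
\langle N\rangle_t\le[D]_t=D_t^2-D_0^2-2\int_0^tD_-\,dD
\le16^{-n}+2\cdot4^{-n}(K_t^n+K_t^{n+1})-2\int_0^tD_-\,dN.
\]
Localizing the last integral and taking expectations, we obtain
\[
\E^\PP\int_0^\tau\big|a_t^{1/2}(H_t^{n+1}-H_t^n)\big|^2dt\le(1+4L)\,4^{-n}.
\]
The square roots of these bounds are summable. Hence $a^{1/2}H^n$ converges on $[0,\tau]$, both in $\mathbb L^2(dt\otimes d\PP)$ and almost everywhere. Since $a$ is invertible, $H^n$ converges almost everywhere as well, and the limit of $a^{1/2}H^n$ is $a^{1/2}H$.

As $R$ is arbitrary, $\int_0^T|a_t^{1/2}H_t|^2dt<\infty$ a.s., and $\int_0^tH^n\cdot dX\to\int_0^tH\cdot dX$ in probability. We may therefore pass to the limit in $\xi(X^t)\le Z_t^n\le v+4^{-n}+\int_0^tH^n\cdot dX$. By continuity in $t$,
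\begin{equation}\label{superhedge}
Y_t:=v+\int_0^tH\cdot dX\ \ge\ \xi(X^t)\qquad\text{for all }t\in[0,T],\ \PP\text{-a.s.}
\end{equation}

(2) \emph{Admissibility.} Let $\PP\in\Pinf(\xi)$, so that $\xi\in\mathbb L^1(\PP)$. By (\ref{superhedge}), the local martingale $Y_{\cdot\wedge\tau}$ is bounded below, and is thus a supermartingale. Hence
\[
Y_{t\wedge\tau}\ge\E^\PP[\xi(X^\tau)\,|\,\mathcal F^\PP_t].
\]
On $\{\tau<T\}$ we have $\|X^\tau\|=|X_\tau|\le\E^\PP[|X_T|\,|\,\mathcal F^\PP_\tau]$. So (\ref{growth}) gives
\[
\E^\PP|\xi(X^\tau)-\xi|\le\E^\PP\big[\big(C(1+|X_T|)+|\xi|\big)\mathbf 1_{\{\tau<T\}}\big]\longrightarrow0\qquad\text{as }R\to\infty.
\]
Consequently $Y_t\ge\E^\PP[\xi\,|\,\mathcal F^\PP_t]$. A local martingale bounded below by a martingale is a supermartingale, and so $H\in\mathcal H(\xi)$.

\medskip
(3) \emph{Conclusion.} By (\ref{superhedge}) at $t=T$, we have $U^0(\xi)\le v$, and equality follows. The process $K_t^\PP:=(Y_t-\xi(X^t))\mathbf 1_{\{t=T\}}$ is nondecreasing, starts at zero and satisfies (\ref{representation}). It is predictable, as the product of a continuous adapted process and a deterministic one. \qed

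\begin{Remark}
The verification of (\ref{superhedge}) used only two properties of $\PP$: that $X$ is a continuous local martingale, and (\ref{nondeg}). The same capital and the same strategy therefore superhedge $\xi$ under every law with these properties, whether or not martingale representation holds for it. On the other hand, (\ref{sandwich}) rests on uniform continuity and (\ref{coin}) on the absence of volatility bounds. The argument does not give the extensions of \cite{NN,PRT} to measurable payoffs or constrained volatilities.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AY} Az\'ema, J. and Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod, and its Compl\'ements. In \emph{S\'eminaire de Probabilit\'es XIII. Lecture Notes in Math.} \textbf{721} 90--115 and 625--633.

\bibitem{BP} Barlow, M. T. and Protter, P. (1990). On convergence of semimartingales. In \emph{S\'eminaire de Probabilit\'es XXIV. Lecture Notes in Math.} \textbf{1426} 188--193.

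\bibitem{BKPT} Bartl, D., Kupper, M., Pr\"omel, D. J. and Tangpi, L. (2019). Duality for pathwise superhedging in continuous time. \emph{Finance Stoch.} \textbf{23}. arXiv:1705.02933.

\bibitem{BD} Blackwell, D. and Dubins, L. E. (1963). A converse to the dominated convergence theorem. \emph{Illinois J. Math.} \textbf{7} 508--514.

\bibitem{BT} Bouchard, B. and Tan, X. (2021). A quasi-sure optional decomposition and super-hedging result on the Skorokhod space. \emph{Finance Stoch.} \textbf{25}. arXiv:2004.11105.

\bibitem{DM} Denis, L. and Martini, C. (2006). A theoretical framework for the pricing of contingent claims in the presence of model uncertainty. \emph{Ann. Appl. Probab.} \textbf{16} 827--852.

\bibitem{DS} Dolinsky, Y. and Soner, H. M. (2014). Martingale optimal transport and robust hedging in continuous time. \emph{Probab. Theory Related Fields} \textbf{160}. arXiv:1208.4922.

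\bibitem{DS2} Dolinsky, Y. and Soner, H. M. (2017). Convex duality with transaction costs. \emph{Math. Oper. Res.} \textbf{42}. arXiv:1502.01735.

\bibitem{DG} Dubins, L. E. and Gilat, D. (1978). On the distribution of maxima of martingales. \emph{Proc. Amer. Math. Soc.} \textbf{68} 337--338.

\bibitem{GHT} Galichon, A., Henry-Labord\`ere, P. and Touzi, N. (2014). A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.} \textbf{24} 312--336.

\bibitem{Hobson} Hobson, D. G. (1998). Robust hedging of the lookback option. \emph{Finance Stoch.} \textbf{2} 329--347.

\bibitem{HO} Hou, Z. and Ob\l\'oj, J. (2018). Robust pricing--hedging dualities in continuous time. \emph{Finance Stoch.} \textbf{22}. arXiv:1503.02822.

\bibitem{JK} Jouini, E. and Kallal, H. (1995). Martingales and arbitrage in securities markets with transaction costs. \emph{J. Econom. Theory} \textbf{66} 178--197.

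\bibitem{NN} Neufeld, A. and Nutz, M. (2013). Superreplication under volatility uncertainty for measurable claims. \emph{Electron. J. Probab.} \textbf{18}, no. 48.

\bibitem{PRT} Possama\"i, D., Royer, G. and Touzi, N. (2013). On the robust superhedging of measurable claims. \emph{Electron. Commun. Probab.} \textbf{18}. arXiv:1302.1850.

\bibitem{Protter} Protter, P. (2005). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, Berlin.

\bibitem{STZ2} Soner, H. M., Touzi, N. and Zhang, J. (2011). Martingale representation theorem for the $G$-expectation. \emph{Stochastic Process. Appl.} \textbf{121} 265--287.

\bibitem{STZ} Soner, H. M., Touzi, N. and Zhang, J. (2013). Dual formulation of second order target problems. \emph{Ann. Appl. Probab.} \textbf{23} 308--347.

\end{thebibliography}

\end{document}
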